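\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of Theorem \ref{#1}.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\uU}{\underline{U}}
\allowdisplaybreaks

\begin{document}
\title{A necessary and sufficient condition on the diffusivity\\
for boundedness in a nutrient taxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
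\maketitle

\begin{abstract}
\noindent
We study the system
\[
  \left\{\begin{array}{l}
  u_t=\na\cdot\big(D(u)\na u\big)-\na\cdot(u\na v),\\[1mm]
  0=\Del v-uv,
  \end{array}\right.
\]
with positive $D\in C^3([0,\infty))$ in a smoothly bounded domain $\Om\subset\R^n$, $n\ge1$.
The boundary is impermeable for $u$, and $v$ equals a positive constant on it.
If $\Om$ is a ball, then all radial solutions are shown to be global and bounded if and only if
\[
  \int_0^\infty D(\xi)\,d\xi=\infty. \qquad\qquad(\star)
\]
Boundedness was previously known when $D(\xi)\ge k(\xi+1)^{-\alpha}$ with $k>0$ and $\alpha<1$.
Our result includes the critical exponent $\alpha=1$ for every mass, and it gives an explicit bound.\\[5pt]
Two further results require no symmetry and hold in arbitrary domains.
If $(\star)$ fails, then for every mass, all data sufficiently concentrated near $\pO$ lead to blow-up on the
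boundary in finite time.
If $D$ is nondecreasing with $\limsup_{\xi\to\infty}D(\xi)/\ln^3\xi=\infty$, then all solutions are global and
bounded.\\[5pt]
{\bf Key words:} chemotaxis; signal consumption; boundedness; boundary blow-up; critical diffusion\\
{\bf MSC 2020:} 35B44, 35B45, 35K59, 35Q92, 92C17
\end{abstract}

\section{Introduction}
Bacteria that swim toward a nutrient and consume it are commonly described by
\begin{equation}\label{gen}
  \left\{\begin{array}{l}
  u_t=\na\cdot(D(u)\na u)-\na\cdot(u\na v),\\[1mm]
  \tau v_t=\Del v-uv
  \end{array}\right.
\end{equation}
(\cite{KS}, \cite{tuval}). Even for $D\equiv1$, what is known about large solutions depends strongly on the
boundary condition for the nutrient. For $\tau=1$ and homogeneous Neumann conditions, global classical solvability
is well established in the plane (\cite{taowin}), and a recent preprint obtains it in all dimensions (\cite{SWY}).
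For $\tau=0$ and Robin conditions, solutions are global and bounded (\cite{FLM}); here the boundary condition itself
bounds $\pa_\nu v$. A Dirichlet condition gives no such bound. The corresponding large-data results on classical
solutions use radial symmetry (\cite{LW}, \cite{YA}) or, in planar domains, an additional logistic damping
(\cite{KL}).

This paper is concerned with the Dirichlet problem
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  u_t=\na\cdot\big(D(u)\na u\big)-\na\cdot(u\na v),\qquad & x\in\Om,\ t>0,\\[1mm]
  0=\Del v-uv, & x\in\Om,\ t>0,\\[1mm]
  (D(u)\na u-u\na v)\cdot\nu=0,\quad v=M,\qquad & x\in\pO,\ t>0,\\[1mm]
  u(x,0)=u_0(x), & x\in\Om.
  \end{array}\right.
\end{equation}
Throughout, $\Om\subset\R^n$ is a bounded domain with smooth boundary, $M>0$ is a constant,
\begin{equation}\label{Dreg}
  D\in C^3([0,\infty))\quad\mbox{is positive on }[0,\infty),
\end{equation}
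and, leaving aside the trivial solution $(0,M)$,
\begin{equation}\label{init}
  0\le u_0\in W^{1,q}(\Om)\quad\mbox{for some }q>\max\{2,n\},\qquad m:=\io u_0>0.
\end{equation}
The closest earlier work is due to Winkler. By \cite[Theorem 1.1]{W}, radial solutions of (\ref{0}) in balls are
global and bounded if $D(\xi)\ge k(\xi+1)^{-\alpha}$ with some $k>0$ and $\alpha<1$. In the opposite direction, if
$D(\xi)\le K(\xi+1)^{-\alpha}$ with some $K>0$ and $\alpha>1$, then certain radial data in $C_0^\infty(\Om)$ admit
no global solution; we know this earlier result through its account in \cite[Section 1]{W}. For the family
\begin{equation}\label{proto}
  D(\xi)=k(\xi+1)^{-\alpha},\qquad \xi\ge0,
\end{equation}
the exponent $\alpha=1$ is therefore critical in every dimension. These results do not say what happens at
$\alpha=1$, where the interpolation in \cite{W} becomes borderline and a critical mass might be suspected. They also
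leave out diffusivities that obey neither power bound, as well as all nonradial solutions.\\[5pt]
{\bf From a critical exponent to an exact criterion. Main results.}\quad
We shall see that the decisive quantity is the primitive
\[
  P(\xi):=\int_0^\xi D(\sigma)\,d\sigma,\qquad\xi\ge0.
\]
Our first result extends \cite[Theorem 1.1]{W} to all $D$ for which $P$ is unbounded. For $n=1$ we set $|\pO|=2$.

\begin{theo}\label{T1}
  Let $n\ge1$, $R>0$, $\Om=B_R\subset\R^n$ and $M>0$, and suppose that $D$ satisfies (\ref{Dreg}) and
  \begin{equation}\label{div}
    \int_0^\infty D(\xi)\,d\xi=\infty.
  \end{equation}
  Then for each radial $u_0$ fulfilling (\ref{init}), the problem (\ref{0}) has a nonnegative global classical
  solution, unique in the class (\ref{reg}) below. This solution is bounded, and in fact
  \begin{equation}\label{bound}
    P\big(\|u(\cdot,t)\|_{L^\infty(\Om)}\big)\le P\big(\|u_0\|_{L^\infty(\Om)}\big)+\frac{nMm^2}{2|\pO|^2}
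    \qquad\mbox{for all }t>0.
  \end{equation}
  If $n=1$, then the same holds without any symmetry of $u_0$, with the last summand replaced by $\frac12Mm^2$.
\end{theo}

In particular, there is no critical mass for (\ref{proto}) with $\alpha=1$: every radial solution satisfies
\begin{equation}\label{gauss}
  1+u\le\big(1+\|u_0\|_{L^\infty(\Om)}\big)\exp\Big(\frac{nMm^2}{2k|\pO|^2}\Big).
\end{equation}
The power $m^2$ here cannot be lowered; see the remark at the end of Section \ref{S4}.

Whenever (\ref{div}) fails, blow-up occurs in every domain and at every mass. We write $d(x):={\rm dist}(x,\pO)$.

\begin{theo}\label{T2}
  Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, let $M>0$, and suppose that $D$
  satisfies (\ref{Dreg}) and $\int_0^\infty D(\xi)\,d\xi<\infty$. Then for each $m>0$ there exist $\delta>0$ and
  $C>0$ with the following property. If $u_0$ satisfies (\ref{init}) with this $m$, and if
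  \begin{equation}\label{conc}
    \io u_0^2d^2\le\delta,
  \end{equation}
  then the maximal existence time $\tm$ of the solution to (\ref{0}) is finite, with
  \[
    \tm\le C\io u_0^2d^2\qquad\mbox{and}\qquad\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\pO)}=\infty.
  \]
  Such data exist in $C_0^\infty(\Om)$, and they can be chosen radial if $\Om$ is a ball.
\end{theo}

Thus (\ref{div}) is necessary and sufficient for all radial solutions in a ball to be global, and equally for all
of them to be global and bounded. For example, $D(\xi)=(\xi+1)^{-1}\ln^{-\beta}(\xi+e)$ admits radial blow-up
precisely when $\beta>1$. Integrability of $D$ was found to play a similar role by Cie\'slak and Lauren\c{c}ot in a
different problem, the one-dimensional Smoluchowski-Poisson system with signal production (\cite{CL1}, \cite{CL2}).

Our third result removes the symmetry assumption from the boundedness statement in all dimensions, at the price of
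stronger diffusion.

\begin{theo}\label{T3}
  Let $n\ge2$, and let $\Om\subset\R^n$ be a bounded domain with smooth boundary. There exists
  $\Gamma=\Gamma(\Om)\ge1$ with the following property. Let $M>0$, let $D$ be nondecreasing and satisfy
  (\ref{Dreg}), let $u_0$ satisfy (\ref{init}), and suppose that
  \begin{equation}\label{DL}
    D(L)\ge\Gamma M\ln^3L\qquad\mbox{for some }L\ge\max\big\{e,\|u_0\|_{L^\infty(\Om)}\big\}.
  \end{equation}
  Then the solution of (\ref{0}) is global, and $u\le4L$ in $\Om\times(0,\infty)$. In particular, if $D$ is
  nondecreasing with $\limsup_{\xi\to\infty}D(\xi)/\ln^3\xi=\infty$, then the solution is global and bounded for all
  $M$ and $u_0$.
\end{theo}

This covers (\ref{proto}) for every $\alpha<0$. We do not decide whether arbitrary nonradial solutions are bounded
when $n\ge2$ and $0\le\alpha\le1$.

From \cite{W} we take only the local theory. Theorem \ref{T1} is proved in the cumulated mass variable of J\"ager
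and Luckhaus (\cite{JL}), in which (\ref{div}) becomes a condition of classical Bernstein-Nagumo type for a boundary
gradient estimate. Theorem \ref{T2} follows from a differential inequality for the total consumption rate $\io uv$
and a Rellich identity. For Theorem \ref{T3} we apply comparison arguments to a potential of $u$, a device used by
Fujie and Jiang for models with signal-dependent motility (\cite{FJ}). We combine it with the obstacle problem known
in potential theory as partial balayage (see \cite{GR}).

\section{Local existence and a maximum principle}
We start from the following result of \cite[Lemma 2.2]{W}. It is formulated there for radial data in balls.
However, the fixed point argument and the uniqueness proof are carried out for arbitrary nonnegative data and use
only the boundedness and smoothness of the domain; symmetry is deduced afterwards from uniqueness.

\begin{lem}\label{loc}
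  Assume (\ref{Dreg}) and (\ref{init}). Then there exist $\tm\in(0,\infty]$ and a nonnegative classical solution
  $(u,v)$ of (\ref{0}) in $\Om\times(0,\tm)$, unique in the class
  \begin{equation}\label{reg}
    u\in C^0([0,\tm);W^{1,q}(\Om))\cap C^{2,1}(\bom\times(0,\tm)),\qquad v\in C^{2,0}(\bom\times(0,\tm)),
  \end{equation}
  such that $\io u(\cdot,t)=m$ for all $t\in(0,\tm)$, and such that
  \begin{equation}\label{ext}
    \tm<\infty\quad\mbox{implies}\quad\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty.
  \end{equation}
  If $\Om$ is a ball and $u_0$ is radial, then so are $u$ and $v$.
\end{lem}

From now on $(u,v)$ denotes this solution, and $v(\cdot,0)$ is defined by the elliptic problem in (\ref{0}) with
$u=u_0$. Since $q>n$, Schauder theory gives $v\in C^0([0,\tm);C^2(\bom))$. By the maximum principle,
\begin{equation}\label{vM}
  0\le v\le M\quad\mbox{in }\Om\qquad\mbox{and}\qquad\pa_\nu v\ge0\quad\mbox{on }\pO.
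\end{equation}
As $v$ is subharmonic, new maxima of $u$ can only be created on the boundary.

\begin{lem}\label{mp}
  For each $T\in(0,\tm)$,
  \[
    \max_{\bom\times[0,T]}u\le\max\Big\{\|u_0\|_{L^\infty(\Om)},\ \max_{\pO\times[0,T]}u\Big\}.
  \]
\end{lem}
\proof
  Let $\eta>0$. At a maximum point of $u-\eta t$ in $\Om\times(0,T]$ we would have
  \[
    \eta\le u_t=D(u)\Del u+\big(D'(u)\na u-\na v\big)\cdot\na u-u^2v\le0.
  \]
  So the maximum is attained on the parabolic boundary, and we let $\eta\searrow0$.
\qed

\section{Proof of Theorem \ref{T1}}
By Lemma \ref{mp} it suffices to estimate $u$ on $\pO$. We first express these boundary values as the slope of a
function that satisfies a scalar parabolic inequality. Let $V:=|\Om|$. In the radial case we put
\begin{equation}\label{U1}
  A:=|\pO|,\qquad U(s,t):=\int_{B_r}u(x,t)\,dx\quad\mbox{for }s=|B_r|\in[0,V].
\end{equation}
If $n=1$ and no symmetry is assumed, we put instead
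\begin{equation}\label{U2}
  A:=1,\qquad U(s,t):=\int_{-R}^{s-R}u(x,t)\,dx\quad\mbox{for }s\in[0,V].
\end{equation}
In both cases $U$ is nonnegative and continuous on $[0,V]\times[0,\tm)$, we have $U(V,t)=m$, and $U_s$ is the value
of $u$ at the corresponding point.

\begin{lem}\label{L31}
  In each of the settings (\ref{U1}) and (\ref{U2}),
  \begin{equation}\label{Uineq}
    U_t\ge A^2\Big(\frac sV\Big)^{2-\frac2n}D(U_s)U_{ss}-MUU_s\qquad\mbox{in }(0,V)\times(0,\tm).
  \end{equation}
\end{lem}
\proof
  In the radial case, $a:=|\pa B_r|=A(s/V)^{1-\frac1n}$ satisfies $u_r=aU_{ss}$, and
  $av_r=\int_{B_r}uv\le MU$ by (\ref{vM}). Since $U_t=a(D(u)u_r-uv_r)$, this gives (\ref{Uineq}).
  In the setting (\ref{U2}), the no-flux condition yields $U_t=D(u)u_x-uv_x$, and
  $v_x(x,t)=v_x(-R,t)+\int_{-R}^xuv\le MU$ by (\ref{vM}).
\qed

We compare $U$ with a stationary subsolution whose slope is prescribed as a function of its height. Condition
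(\ref{div}) ensures that this slope stays finite up to the height $m$.

\begin{lem}\label{L32}
  Assume (\ref{div}), and let $\kappa:=\frac{nMm^2}{2A^2}$. Then
  \[
    P\big(U_s(V,t)\big)\le P\big(\|u_0\|_{L^\infty(\Om)}\big)+\kappa\qquad\mbox{for all }t\in(0,\tm).
  \]
\end{lem}
\proof
  Fix $B>\|u_0\|_{L^\infty(\Om)}$, so that also $B>m/V$. By (\ref{div}), $P$ is a bijection of $[0,\infty)$, and we
  can define
  \[
    \rho(y):=P^{-1}\Big(P(B)+\kappa\Big(\frac ym\Big)^{\frac2n}\Big)
    \quad\mbox{and}\quad S(y):=V-\int_y^m\frac{d\sigma}{\rho(\sigma)},\qquad y\in[0,m].
  \]
  As $\rho\ge B$, the function $S$ is strictly increasing with $s_0:=S(0)>0$ and
  \begin{equation}\label{S}
    S(y)\ge V-\frac{m-y}B\ge\frac{Vy}m\qquad\mbox{for all }y\in[0,m].
  \end{equation}
  Its inverse $\uU\in C^1([s_0,V])\cap C^2((s_0,V])$ satisfies $\uU(s_0)=0$, $\uU(V)=m$ and
  $\uU'=\rho(\uU)\ge B$. Differentiating the identity $P(\uU')=P(B)+\kappa(\uU/m)^{2/n}$, and using that
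  $s/V\ge\uU(s)/m$ by (\ref{S}), we find
  \begin{equation}\label{sub}
    A^2\Big(\frac sV\Big)^{2-\frac2n}D(\uU')\uU''
    =\frac{2\kappa A^2}{nm}\Big(\frac sV\Big)^{2-\frac2n}\Big(\frac\uU m\Big)^{\frac2n-1}\uU'
    \ge M\uU\,\uU'\qquad\mbox{in }(s_0,V).
  \end{equation}
  We have $\uU\le U$ for $s\in\{s_0,V\}$, and also for $t=0$, because $\uU(s)\le m-B(V-s)\le U(s,0)$.
  Suppose that $\uU-U$ had a positive maximum on $[s_0,V]\times[0,T]$ for some $T<\tm$. It would be attained in
  $(s_0,V)\times(0,T]$, at a point where $U_t\le0$, $U_s=\uU'$ and $U_{ss}\ge\uU''$. There, (\ref{Uineq}) and
  (\ref{sub}) would give
  \[
    0\ge U_t\ge M(\uU-U)\uU'>0.
  \]
  Hence $U\ge\uU$ on $[s_0,V]\times[0,\tm)$. Since equality holds at $s=V$, it follows that
  $U_s(V,t)\le\uU'(V)=\rho(m)$, that is, $P(U_s(V,t))\le P(B)+\kappa$. Now let
  $B\searrow\|u_0\|_{L^\infty(\Om)}$.
\qed

\proofof{T1}
  In the radial case, $U_s(V,t)$ is the value of $u(\cdot,t)$ on $\pO$. Lemmas \ref{L32} and \ref{mp} therefore give
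  (\ref{bound}) for $t<\tm$. For $n=1$ and general data, we apply Lemma \ref{L32} in the setting (\ref{U2}) to the
  solution and to its reflection $(u,v)(-x,t)$. This bounds $u$ at both endpoints, with $\kappa=\frac12Mm^2$, and
  Lemma \ref{mp} applies again. In either case $u$ is bounded by (\ref{div}), so $\tm=\infty$ by (\ref{ext}).
\qed

\section{Proof of Theorem \ref{T2}}\label{S4}
In this section $\Om$ is arbitrary. For $t\in[0,\tm)$ let
\[
  E(t):=\io uv,\qquad y(t):=Mm-E(t)=\io u(M-v),\qquad I(t):=\io uv|\na v|^2.
\]
Then $0\le E\le Mm$. We shall show that for concentrated data, $E$ would have to exceed $Mm$ if the solution existed
for long enough. Testing $\Del v=uv$ with $1$, $v$ and $M-v$ gives
\begin{equation}\label{ids}
  \int_{\pO}\pa_\nu v=E,\qquad\io\big(|\na v|^2+uv^2\big)=ME,\qquad\io|\na v|^2=\io uv(M-v)\le My.
\end{equation}
When differentiating $E$, we choose the primitive of $D$ so that the boundary term has a favorable sign.

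\begin{lem}\label{L41}
  Let $\Lambda\in(0,\infty]$ be such that $u\le\Lambda$ in $\Om\times(0,\tm)$ and $\int_0^\Lambda D<\infty$, and let
  $\Psi(\xi):=\int_\xi^\Lambda D(\sigma)\,d\sigma$. Then $E\in C^0([0,\tm))\cap C^1((0,\tm))$, and
  \begin{equation}\label{E'}
    \frac M2E'\ge I-\io\Psi(u)\big(|\na v|^2+uv^2\big)\qquad\mbox{on }(0,\tm).
  \end{equation}
\end{lem}
\proof
  Write $(u_i,v_i):=(u,v)(\cdot,t_i)$ for $t_1,t_2\in[0,\tm)$. By Green's formula and (\ref{ids}),
  \[
    M\big(E(t_2)-E(t_1)\big)=\io(v_1\Del v_2-v_2\Del v_1)=\io(u_2-u_1)v_1v_2.
  \]
  This proves the stated regularity and shows that $ME'=\io u_tv^2$. Since $D(u)\na u=-\na\Psi(u)$ and
  $\Del v^2=2|\na v|^2+2uv^2$, two integrations by parts yield
  \[
    ME'=\io\na\Psi(u)\cdot\na v^2+2I=2M\int_{\pO}\Psi(u)\pa_\nu v-2\io\Psi(u)\big(|\na v|^2+uv^2\big)+2I.
  \]
  The boundary integral is nonnegative by (\ref{vM}).
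\qed

A Rellich identity bounds $I$ from below.

\begin{lem}\label{L42}
  There exists $C_1=C_1(\Om)>0$ such that
  \[
    \frac{E^2}{|\pO|}\le2\sqrt{EI}+C_1\io|\na v|^2\qquad\mbox{on }[0,\tm).
  \]
\end{lem}
\proof
  Choose $X\in C^1(\bom;\R^n)$ with $|X|\le1$ in $\Om$ and $X=\nu$ on $\pO$. As $\na v=(\pa_\nu v)\nu$ on $\pO$,
  \[
    \io\Del v\,(X\cdot\na v)=\frac12\int_{\pO}(\pa_\nu v)^2-\sum_{i,j}\io\pa_iX_j\,\pa_iv\,\pa_jv
    +\frac12\io(\na\cdot X)|\na v|^2.
  \]
  Thus $\int_{\pO}(\pa_\nu v)^2\le2\io uv|\na v|+C_1\io|\na v|^2$. By the Cauchy-Schwarz inequality and (\ref{ids}),
  $E^2\le|\pO|\int_{\pO}(\pa_\nu v)^2$ and $\io uv|\na v|\le\sqrt{EI}$.
\qed

If $y$ is small, then almost all consumption takes place close to $\pO$, and hence at large densities. There $\Psi$
is small when $D$ is integrable. For this reason the next lemma needs no largeness of $m$.

\begin{lem}\label{L43}
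  Let $\int_0^\infty D<\infty$ and $m>0$. Then there exists $y_0=y_0(\Om,D,M,m)>0$ such that every solution of mass
  $m$ satisfies
  \[
    y'(t)\le-\frac{M^2m^3}{8|\pO|^2}\qquad\mbox{whenever }t\in(0,\tm)\mbox{ and }y(t)\le y_0.
  \]
\end{lem}
\proof
  We use Lemma \ref{L41} with $\Lambda=\infty$, and set $\gamma:=\frac{M^3m^3}{16|\pO|^2}$. We first choose
  $\lambda>0$ and then $\zeta\in C_0^\infty(\Om)$ with $0\le\zeta\le1$ such that
  \[
    M^2m\Psi(\lambda)\le\gamma\qquad\mbox{and}\qquad M^2\Psi(0)\lambda\io(1-\zeta)\le\gamma.
  \]
  By (\ref{ids}), $\io\zeta uv=-\io\na\zeta\cdot\na v\le\|\na\zeta\|_{L^2(\Om)}\sqrt{My}$. Splitting $\Om$ into
  $\{u>\lambda\}$ and $\{u\le\lambda\}$, we obtain
  \begin{align*}
    \io\Psi(u)uv^2&\le M^2m\Psi(\lambda)+M\Psi(0)\Big\{\lambda M\io(1-\zeta)+\io\zeta uv\Big\}\\
    &\le2\gamma+M\Psi(0)\|\na\zeta\|_{L^2(\Om)}\sqrt{My}.
  \end{align*}
  Moreover, $\io\Psi(u)|\na v|^2\le\Psi(0)My$. Hence (\ref{E'}), Lemma \ref{L42} and the inequality $E\le Mm$ imply
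  \[
    -\frac M2y'\ge\frac1{4Mm}\Big(\frac{(Mm-y)^2}{|\pO|}-C_1My\Big)_+^2-\Psi(0)My-2\gamma
    -M\Psi(0)\|\na\zeta\|_{L^2(\Om)}\sqrt{My}.
  \]
  The right-hand side is a continuous function of $y$ which equals $2\gamma$ at $y=0$. It is therefore at least
  $\gamma$ on some interval $[0,y_0]$.
\qed

\proofof{T2}
  By Hardy's inequality, there is $C_2=C_2(\Om)>0$ such that $\io\vp^2d^{-2}\le C_2\io|\na\vp|^2$ for all
  $\vp\in W_0^{1,2}(\Om)$. For $\vp=M-v(\cdot,0)$, this and (\ref{ids}) give
  \[
    y(0)^2=\Big(\io u_0\vp\Big)^2\le\io u_0^2d^2\cdot\io\vp^2d^{-2}\le C_2My(0)\io u_0^2d^2,
  \]
  so that
  \begin{equation}\label{y0}
    y(0)\le C_2M\io u_0^2d^2.
  \end{equation}
  Let $\delta:=\frac{y_0}{2C_2M}$. Then (\ref{conc}) implies $y(0)<y_0$. By Lemma \ref{L43}, $y$ decreases
  throughout $[0,\tm)$, and
  \[
    0\le y(t)\le y(0)-\frac{M^2m^3}{8|\pO|^2}\,t\qquad\mbox{for all }t\in(0,\tm).
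  \]
  With (\ref{y0}) this proves the estimate for $\tm$. By (\ref{ext}) and Lemma \ref{mp}, $u$ is then unbounded on
  $\pO\times(0,\tm)$.

  To construct data, let $\eps\in(0,1)$ and $\Om_\eps:=\{x\in\Om:d(x)<\eps\}$, and note that
  $|\Om_\eps|\ge c(\Om)\eps$. Choose $u_0\in C_0^\infty(\Om_\eps)$ of mass $m$ with $0\le u_0\le2m/|\Om_\eps|$,
  radial if $\Om$ is a ball. Then
  \begin{equation}\label{data}
    \|u_0\|_{L^\infty(\Om)}\le\frac{C_3m}\eps\qquad\mbox{and}\qquad\io u_0^2d^2\le C_3m^2\eps
  \end{equation}
  with $C_3=C_3(\Om)$, so (\ref{conc}) holds for small $\eps$.
\qed

\noindent{\bf Remark.}\quad
The same lemmata show that the power $m^2$ in (\ref{gauss}) is optimal. Let $\Om$ be a ball, assume (\ref{div}), and
let $m>\max\{4C_1|\pO|,(2C_2C_3)^{-1}\}$. Take radial data as in (\ref{data}) with $\eps=(2C_2C_3m)^{-1}$. Then
$\|u_0\|_{L^\infty(\Om)}\le2C_2C_3^2m^2$, and $E(0)\ge\frac12Mm$ by (\ref{y0}). We claim that $\Lambda:=\sup u$
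satisfies
\[
  P(\Lambda)\ge\frac{Mm^2}{64|\pO|^2}.
\]
Indeed, whenever $E\ge2C_1M|\pO|$, Lemma \ref{L42} and (\ref{ids}) give $I\ge\frac{E^3}{16|\pO|^2}$, and hence
\[
  \frac M2E'\ge\Big(\frac{E^2}{16|\pO|^2}-MP(\Lambda)\Big)E
\]
by (\ref{E'}). If the claim failed, $E$ would grow at least exponentially, which contradicts $E\le Mm$. For
(\ref{proto}) with $\alpha=1$, data of height $O(m^2)$ thus produce solutions with
$1+\sup u\ge\exp\big(\frac{Mm^2}{64k|\pO|^2}\big)$.

\section{Proof of Theorem \ref{T3}}
In all lemmata of this section we assume that $n\ge2$, that $D$ is nondecreasing, and that $L$ and $T\in(0,\tm)$
satisfy
\begin{equation}\label{H}
  L\ge\max\big\{e,\|u_0\|_{L^\infty(\Om)}\big\}\qquad\mbox{and}\qquad u\le5L\quad\mbox{in }\bom\times[0,T].
\end{equation}
In particular, $m\le L|\Om|$. Our aim is to improve $5L$ to $4L$. All constants $C$ and $c_i$ depend on $\Om$ only.
We use the following known facts.
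\begin{itemize}
\item[(a)] If $\vp\in C^2(\bom)$ vanishes on $\pO$, then
  $\|\na\vp\|_{L^\infty(\Om)}^2\le C\|\vp\|_{L^\infty(\Om)}\|\Del\vp\|_{L^\infty(\Om)}$ (\cite[Lemma A.2]{BBH}).
\item[(b)] The Neumann function $G$ of $-\Del$ in $\Om$ satisfies $|\na_yG(x,y)|\le C|x-y|^{1-n}$, and
  $\io\na_yG(x,y)\cdot\na\vp(y)\,dy=\vp(x)-\frac1{|\Om|}\io\vp$ for $\vp\in C^1(\bom)$.
\item[(c)] The Neumann heat semigroup satisfies
  $\|\Del e^{s\Del}\vp\|_{L^\infty(\Om)}\le\frac Cs\|\vp\|_{L^\infty(\Om)}$ for all $s>0$ and $\vp\in C^0(\bom)$.
  For $s\le1$ this expresses analyticity (\cite{stewart}), and for $s>1$ it follows from the spectral gap.
\item[(d)] If $\vp\in W^{1,2}(\Om)$ and $|\{\vp\ne0\}|\le\frac12|\Om|$, then
  $\io\vp^2\le C|\{\vp\ne0\}|^{\frac2n}\io|\na\vp|^2$, by the Sobolev-Poincar\'e and H\"older inequalities.
\item[(e)] Let $\vp$ have a maximum over $\bom$ at $x_0$ and be $C^2$ in a relative neighborhood of $x_0$, with
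  $\pa_\nu\vp(x_0)=0$ if $x_0\in\pO$. Then $\Del\vp(x_0)\le0$. Indeed, $\na\vp(x_0)=0$, so the Hessian is
  nonpositive on a half-space of directions and hence on all directions.
\end{itemize}
We begin with a gradient estimate which reflects that the drift is weak where the nutrient is depleted.

\begin{lem}\label{L51}
  We have $|\na v|\le C\sqrt L\,v$ in $\bom\times[0,T]$.
\end{lem}
\proof
  Applying (a) to $M-v$ gives $|\na v|\le c_1M\sqrt L$. Let $r:=(2c_1\sqrt L)^{-1}$. If $d(x)\le r$, then
  $v(x,t)\ge\frac M2$, and the claim follows. If $d(x)>r$, then $w(\xi):=v(x+r\xi,t)$ is a nonnegative solution of
  $\Del w=bw$ in $B_1$ with $0\le b\le\frac5{4c_1^2}$. The interior gradient estimate and Harnack's inequality
  (\cite[Theorems 3.9 and 8.20]{GT}) yield $|\na w(0)|\le c_2\sup_{B_{1/4}}w\le c_3w(0)$.
\qed

Consequently, in the equation for the potential
\[
  h(x,t):=\io G(x,y)u(y,t)\,dy-\frac1{|\Om|}\int_0^t\!\io P(u),
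\]
taxis contributes a term that is almost linear in $L$. By (\ref{reg}) and Schauder theory, $h$ belongs to
$C^0([0,T];C^2(\bom))\cap C^1((0,T];C^0(\bom))$, and
\begin{equation}\label{h}
  -\Del h=u-\frac m{|\Om|}\quad\mbox{in }\Om,\qquad\pa_\nu h=0\quad\mbox{on }\pO.
\end{equation}

\begin{lem}\label{L52}
  There exists $C_4=C_4(\Om)>0$ such that
  \begin{equation}\label{F}
    |h_t+P(u)|\le F:=C_4ML\ln L\qquad\mbox{in }\bom\times(0,T].
  \end{equation}
\end{lem}
\proof
  By the no-flux condition, $\io Gu_t\,dy=-\io\na_yG\cdot(\na P(u)-u\na v)\,dy$. Hence (b) and Lemma \ref{L51} give
  \begin{equation}\label{F1}
    |h_t+P(u)|(x,t)=\Big|\io\na_yG(x,y)\cdot u\na v\,dy\Big|\le c_1\sqrt L\io|x-y|^{1-n}uv\,dy.
  \end{equation}
  Let $\ell:=L^{-1/2}$. As $uv\le5LM$, the region $|x-y|<\ell$ contributes at most $c_2M\sqrt L$ to the last
  integral. Elsewhere $|x-y|^{1-n}\le2^{\frac{n-1}2}\vp(y)$, where $\vp(y):=(|x-y|^2+\ell^2)^{\frac{1-n}2}$.
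  By scaling, $\int_{\R^n}|\Del\vp|=c_3/\ell$. Since the surface measure of $\pO\cap B_r(x)$ is at most $Cr^{n-1}$
  for all $r>0$, a dyadic decomposition shows that $\int_{\pO}\vp\le c_4\ln L$. By Green's formula and Lemma
  \ref{L51},
  \[
    \io\vp uv=\io\vp\Del v=\io(v-M)\Del\vp+\int_{\pO}\vp\,\pa_\nu v\le c_3M\sqrt L+c_5M\sqrt L\ln L.
  \]
  Inserting these estimates into (\ref{F1}) proves (\ref{F}).
\qed

To measure by how much $u$ exceeds a level $\mu\in[2L,3L]$, we let
\[
  W:=\Big\{\vp\in\bigcap_{1<p<\infty}W^{2,p}(\Om)\ :\ \pa_\nu\vp=0\mbox{ on }\pO\Big\},
\]
and call $\vp\in W$ {\em admissible for} $(\mu,t)$ if $\vp\ge0$ and $u(\cdot,t)+\Del\vp\le\mu$ a.e.\ in $\Om$.
Finding the smallest such function is the obstacle problem of partial balayage. We include the construction, because
we need its dependence on time.

\begin{lem}\label{L53}
  For $\mu\in[2L,3L]$ and $t\in[0,T]$ there is a smallest function $z_\mu(\cdot,t)$ admissible for $(\mu,t)$.
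  We have $z_\mu\in C^0(\bom\times[0,T])$ and $z_\mu(\cdot,0)=0$, and
  \begin{align}
    &\mu\chi_{\{z_\mu>0\}}\le u+\Del z_\mu\le\mu &&\mbox{a.e.\ in $\Om$, for each }t\in[0,T],\label{z1}\\
    &0\le z_\mu\le z_{\mu'}\le CL &&\mbox{if }2L\le\mu'\le\mu,\label{z2}\\
    &z_\mu(\cdot,t)-z_\mu(\cdot,t')\le h(\cdot,t)-h(\cdot,t')+\big(P(\mu)+F\big)(t-t')
      &&\mbox{if }0\le t'<t\le T.\label{z3}
  \end{align}
\end{lem}
\proof
  \underline{Step 1.}\quad Fix $\mu$ and $t$. For $\eps\in(0,1)$ consider
  \begin{equation}\label{pen}
    -\Del z^\eps+\mu\tanh(z^\eps/\eps)=u(\cdot,t)\quad\mbox{in }\Om,\qquad\pa_\nu z^\eps=0\quad\mbox{on }\pO.
  \end{equation}
  The function $0$ is a subsolution. Since $\mu\tanh1\ge L\ge m/|\Om|$, (\ref{h}) shows that
  $h(\cdot,t)-\min h(\cdot,t)+\eps$ is a supersolution, and by elliptic regularity it is at most $CL+\eps$.
  Thus (\ref{pen}) has a solution $z^\eps\in C^2(\bom)$ with $0\le z^\eps\le CL+\eps$, and
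  $0\le u+\Del z^\eps\le\mu$. Along a sequence $\eps\searrow0$, these functions converge in $C^1(\bom)$ and weakly
  in each $W^{2,p}(\Om)$ to some $z\in W$ with $0\le z\le CL$. On $\{z>0\}$ we have $\tanh(z^\eps/\eps)\to1$, so
  $z$ satisfies (\ref{z1}).

  If $\vp$ is admissible for $(\mu,t)$, then $\Del(z-\vp)\ge0$ a.e.\ on $\{z>\vp\}$, and hence
  \[
    \io|\na(z-\vp)_+|^2=-\io(z-\vp)_+\Del(z-\vp)\le0.
  \]
  So $(z-\vp)_+$ is constant. If this constant were positive, then $z>0$ in $\Om$, and integrating (\ref{z1}) would
  give $m=\mu|\Om|$, which is false. Therefore $z_\mu(\cdot,t):=z$ is the smallest admissible function.

  \underline{Step 2.}\quad Minimality gives the monotonicity in (\ref{z2}), and $z_\mu(\cdot,0)=0$ because
  $u_0\le\mu$. For any $t,t'\in[0,T]$, (\ref{h}) shows that
  \[
    z_\mu(\cdot,t')+h(\cdot,t)-h(\cdot,t')+\|h(\cdot,t)-h(\cdot,t')\|_{L^\infty(\Om)}
  \]
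  is admissible for $(\mu,t)$. Exchanging $t$ and $t'$, we infer
  $\|z_\mu(\cdot,t)-z_\mu(\cdot,t')\|_{L^\infty(\Om)}\le2\|h(\cdot,t)-h(\cdot,t')\|_{L^\infty(\Om)}$, so $z_\mu$ is
  continuous.

  \underline{Step 3.}\quad Let $z^\eps$ now solve (\ref{pen}) at time $t'$, let $\eta>0$, and put
  \[
    w(x,t):=z^\eps(x)+h(x,t)-h(x,t')+\big(P(\mu)+F+\eta\big)(t-t'),\qquad(x,t)\in\bom\times[t',T].
  \]
  Then $\pa_\nu w=0$, $w(\cdot,t')\ge0$ and $u+\Del w=u(\cdot,t')+\Del z^\eps\le\mu$. At a negative minimum of $w$
  we would have $t>t'$, $w_t\le0$ and, by (e), $\Del w\ge0$. The latter gives $u\le\mu$ at this point, so that
  $w_t\ge P(\mu)-P(u)+\eta>0$ by (\ref{F}), a contradiction. Hence $w(\cdot,t)$ is admissible for $(\mu,t)$, and
  $z_\mu\le w$. Letting $\eta\searrow0$, and $\eps\searrow0$ along the sequence from Step 1, we obtain (\ref{z3}).
\qed

Since $P$ is convex, $z_\mu$ is a subsolution of a linear heat equation with the large diffusivity $D(\mu)$.

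\begin{lem}\label{L54}
  For $\mu\in[2L,3L]$ and $0\le t'<t\le T$,
  \[
    z_\mu(\cdot,t)\le e^{D(\mu)(t-t')\Del}z_\mu(\cdot,t')+2F(t-t').
  \]
\end{lem}
\proof
  Let $\zeta(\cdot,t):=e^{D(\mu)(t-t')\Del}z_\mu(\cdot,t')\ge0$ and $\eta>0$. Suppose that
  $z_\mu-\zeta-(2F+\eta)(t-t')$ has a positive maximum over $\bom\times[t',T]$ at $(x_1,t_1)$. Then $t_1>t'$ and
  $z_\mu(x_1,t_1)>0$. By (\ref{z1}), at time $t_1$ we have $\Del z_\mu=\mu-u$ near $x_1$, so $z_\mu(\cdot,t_1)$ is
  $C^2$ in a relative neighborhood of $x_1$ in $\bom$ by Schauder theory. Thus (e) gives
  \[
    \zeta_t=D(\mu)\Del\zeta\ge D(\mu)(\mu-u)\qquad\mbox{at }(x_1,t_1).
  \]
  For small $\tau>0$, maximality and (\ref{z3}) show that
  \begin{align*}
    \zeta(x_1,t_1)-\zeta(x_1,t_1-\tau)+(2F+\eta)\tau&\le z_\mu(x_1,t_1)-z_\mu(x_1,t_1-\tau)\\
    &\le h(x_1,t_1)-h(x_1,t_1-\tau)+\big(P(\mu)+F\big)\tau.
  \end{align*}
  We divide by $\tau$, let $\tau\searrow0$ and use (\ref{F}) to find
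  \[
    D(\mu)(\mu-u)+\eta\le P(\mu)-P(u)\qquad\mbox{at }(x_1,t_1).
  \]
  This contradicts the convexity of $P$. The claim follows as $\eta\searrow0$.
\qed

If $z_{\mu'}$ is small, then for $\mu>\mu'$ the function $z_\mu$ must vanish on a definite portion of $\Om$ already
at small scales, and the heat flow damps it quickly. This leads to an iteration over levels.

\begin{lem}\label{L55}
  For each $k>0$ there exists $\Gamma=\Gamma(\Om,k)\ge1$ such that $D(L)\ge\Gamma M\ln^3L$ implies
  $z_{3L}\le L^{-k}$ in $\bom\times[0,T]$.
\end{lem}
\proof
  Let $K(\mu):=\max_{\bom\times[0,T]}z_\mu$, and let $c_1$ be the constant in (c). We claim that for
  $2L\le\mu'<\mu\le3L$ and $a:=\mu-\mu'$,
  \begin{equation}\label{it}
    K(\mu)\le\frac{24c_1LF}{a^2D(L)}\,K(\mu').
  \end{equation}
  By (\ref{z2}) we may assume that $K(\mu')>0$. Set $s:=2c_1K(\mu')/a$. At each fixed time, (\ref{z1}) gives
  \[
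    \mu\chi_{\{z_\mu>0\}}\le u+\Del z_\mu\le\mu'+\Del(z_\mu-z_{\mu'}).
  \]
  The operator $e^{s\Del}$ preserves order and commutes with $\Del$ on $W$, and $|z_\mu-z_{\mu'}|\le K(\mu')$.
  Hence (c) yields $\mu e^{s\Del}\chi_{\{z_\mu>0\}}\le\mu'+\frac a2=\mu-\frac a2$. As
  $z_\mu\le K(\mu)\chi_{\{z_\mu>0\}}$ and $\mu\le3L$, it follows that
  \[
    e^{s\Del}z_\mu(\cdot,t')\le\Big(1-\frac a{6L}\Big)K(\mu)\qquad\mbox{for all }t'\in[0,T].
  \]
  Given $t\in(0,T]$, we apply Lemma \ref{L54} with $t'=t-s/D(\mu)$ if this number is nonnegative. Otherwise we take
  $t'=0$ and use that $z_\mu(\cdot,0)=0$. Since $D(\mu)\ge D(L)$, both cases together give
  \[
    K(\mu)\le\Big(1-\frac a{6L}\Big)K(\mu)+\frac{2Fs}{D(L)},
  \]
  which is (\ref{it}).

  Now let $N:=\lceil\ln L\rceil\le2\ln L$ and $a:=L/N$. If $D(L)\ge\Gamma M\ln^3L$, then the factor in (\ref{it}) is
  at most $c_2/\Gamma$, where $c_2:=96c_1C_4$. By (\ref{z2}), $K(2L)\le c_3L$ with some $c_3\ge1$. With
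  $\Gamma:=\max\{1,c_2c_3e^{k+1}\}$, after $N$ steps we obtain
  \[
    K(3L)\le c_3L\Big(\frac{c_2}\Gamma\Big)^N\le Le^{-(k+1)N}\le L^{-k}.
  \]
\qed

Because $k$ is at our disposal, a truncation argument may now lose any fixed power of $L$.

\begin{lem}\label{L56}
  There exists $k=k(\Om)>0$ such that if $D(L)\ge M$ and $z_{3L}\le L^{-k}$ in $\bom\times[0,T]$, then $u\le4L$ in
  $\bom\times[0,T]$.
\end{lem}
\proof
  For $\lambda\ge3L$ let $\omega(\lambda):=\sup_{t\in[0,T]}|\{u(\cdot,t)>\lambda\}|$, so that
  $\omega(\lambda)\le m/\lambda\le\frac13|\Om|$. Let $t_\lambda$ maximize $t\mapsto\io(u-\lambda)_+^2$ on $[0,T]$,
  and put $f_\lambda:=(u(\cdot,t_\lambda)-\lambda)_+$. If $f_\lambda\not\equiv0$, then $t_\lambda>0$, and at this
  time
  \[
    0\le\frac12\frac d{dt}\io(u-\lambda)_+^2=-\io D(u)|\na f_\lambda|^2+\io u\na v\cdot\na f_\lambda.
  \]
  Here $D(u)\ge M$ on $\{u>\lambda\}$, and $u|\na v|\le CML^{3/2}$ by Lemma \ref{L51}. Thus in any case
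  \begin{equation}\label{gf}
    \io|\na f_\lambda|^2\le c_1L^3\omega(\lambda).
  \end{equation}
  By (d) and the choice of $t_\lambda$, for $\lambda'>\lambda\ge3L$ we obtain
  \begin{equation}\label{st}
    (\lambda'-\lambda)^2\omega(\lambda')\le\io f_\lambda^2\le c_2L^3\omega(\lambda)^{1+\frac2n}.
  \end{equation}
  By Stampacchia's lemma (\cite[Chapter II, Lemma B.1]{KiSt}), a nonnegative nonincreasing function $\omega$ with
  this property satisfies
  \begin{equation}\label{b}
    \omega\big(\tfrac72L+b\big)=0,\qquad\mbox{where }b\ge0\mbox{ and }
    b^2=2^{n+2}c_2L^3\omega\big(\tfrac72L\big)^{\frac2n}.
  \end{equation}
  To estimate $b$, write $f:=f_{3L}$ and $z:=z_{3L}(\cdot,t_{3L})$. By (\ref{z1}), $u-3L\le-\Del z\le u$ at time
  $t_{3L}$. Therefore $\io|\na z|^2\le\io zu\le|\Om|L^{1-k}$, and with (\ref{gf}),
  \[
    \io f^2\le-\io f\Del z=\io\na f\cdot\na z\le c_3L^{2-\frac k2}.
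  \]
  The first inequality in (\ref{st}) now gives $\omega(\frac72L)\le4c_3L^{-k/2}$, so $b^2\le c_4L^{3-\frac kn}$ with
  $c_4$ independent of $k$. Fix $k>n$ such that $e^{\frac kn-1}\ge4c_4$. Since $L\ge e$, we then have $b\le\frac L2$,
  and (\ref{b}) yields $\omega(4L)=0$.
\qed

\proofof{T3}
  Take $k$ from Lemma \ref{L56} and then $\Gamma$ from Lemma \ref{L55}; both depend only on $\Om$. Assume
  (\ref{DL}), which in particular gives $D(L)\ge M$. If $u$ exceeded $4L$ somewhere, then by continuity and since
  $u_0\le L$ there would be $T\in(0,\tm)$ with
  \[
    4L<\max_{\bom\times[0,T]}u\le5L.
  \]
  Then (\ref{H}) holds, and Lemmas \ref{L55} and \ref{L56} contradict the first inequality. Hence $u\le4L$ in
  $\Om\times(0,\tm)$, and $\tm=\infty$ by (\ref{ext}). Finally, if $\limsup_{\xi\to\infty}D(\xi)/\ln^3\xi=\infty$,
  then for any $M$ and $u_0$ there is some $L$ satisfying (\ref{DL}).
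\qed

\end{document}
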